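# A short proof that the φ⁴ model has at most two invariant pure phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunaratnam, Panagiotis, Panis and Severo proved that every invariant Gibbs measure of the ferromagnetic φ⁴ model on a transitive graph of polynomial growth is a mixture of the plus and minus measures. We give a short proof of their theorem in its full generality. The only result from statistical mechanics that we assume is the pair of Griffiths inequalities. The main step takes place in finite volume. It combines a positive Taylor expansion for two copies of the model, a count of the branch points of a tree, and the Cauchy–Schwarz inequality.

## 1. Introduction

### The theorem

Let $G$ be an infinite, connected, locally finite graph with vertex set $V$, and let $\Gamma$ be a group of automorphisms acting transitively on $V$. Fix $o\in V$. Write $B_k(x)$ for the ball of radius $k$ about $x$, and $B_k=B_k(o)$. Assume that $ck^d\le |B_k|\le Ck^d$ for $k\geq1$.

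Let $J_{xy}=J_{yx}\ge0$ be $\Gamma$-invariant couplings such that:

- any two sites are joined by a *$J$-path*, that is, a sequence of sites with positive consecutive couplings;
- $J_{xy}\le C\operatorname{dist}(x,y)^{-d-\varepsilon}$ for $x\ne y$, where $\varepsilon>0$.

Fix $g>0$, $a\in\mathbb R$ and an inverse temperature $\beta>0$. We absorb $\beta$ into $J$ and the magnetic field, and any diagonal coupling $J_{xx}$ into $a$. For finite $\Lambda\subset V$, let $\langle\cdot\rangle^\eta_{\Lambda,h}$ be the probability measure on $\mathbb R^\Lambda$ with density proportional to

$$
\exp\Big(\sum_{\{x,y\}\subset\Lambda}J_{xy}\varphi_x\varphi_y+\sum_{x\in\Lambda}\Big(h+\sum_{y\notin\Lambda}J_{xy}\eta_y\Big)\varphi_x-\sum_{x\in\Lambda}(g\varphi_x^4+a\varphi_x^2)\Big).
$$

We set $\varphi=\eta$ outside $\Lambda$, and omit $\eta$ or $h$ from the notation when it is zero.

A probability measure $\nu$ on $\mathbb R^V$ satisfies the *DLR equations* if $\nu(f)=\int\langle f\rangle_\Lambda^\eta\,d\nu(\eta)$ for all finite $\Lambda$ and all bounded measurable $f$ on $\mathbb R^\Lambda$. Its finite-dimensional marginals then have densities. It is a *Gibbs measure* if it is also *tempered*, meaning that $\sum_{x\in B_k}\varphi_x^2=O(|B_k|)$ almost surely. Let $\mathcal G$ be the set of Gibbs measures, and $\mathcal G_\Gamma$ the set of $\Gamma$-invariant ones. Put

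$$
\mu_h=\lim_{\Lambda\uparrow V}\langle\cdot\rangle_{\Lambda,h},\qquad \mu^+=\lim_{h\downarrow0}\mu_h,\qquad \mu^-=\lim_{h\uparrow0}\mu_h .
$$

Thus $\mu_0$ is the free measure, and $\mu^-$ is the image of $\mu^+$ under $\varphi\mapsto-\varphi$.

**Theorem 1** (the main theorem of [12]). *We have*

$$\mathcal G_\Gamma=\{\alpha\mu^++(1-\alpha)\mu^-:\ 0\le\alpha\le1\}.$$

*If moreover $\liminf_{\operatorname{dist}(o,x)\to\infty}\mu_0(\varphi_o\varphi_x)=0$, then $|\mathcal G|=|\mathcal G_\Gamma|=1$.*

The heart of the proof is the following identity.

**Proposition 2.** $\mu^+(\varphi_o^2)=\mu_0(\varphi_o^2)$.

### Previous work

For the Ising model, Lebowitz [14] reduced the classification of invariant states to an equality of energies. Bodineau [5] proved the classification on $\mathbb Z^d$ away from criticality. Aizenman, Duminil-Copin and Sidoravicius [2] proved the uniqueness criterion, and Raoufi [17] treated all temperatures on amenable transitive graphs. Hansen and Klausen [13] recently proved one-endedness of the double random current, but note that this does not give a new proof of Raoufi's theorem.

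Theorem 1 is due to Gunaratnam, Panagiotis, Panis and Severo [12], who combined it with the infrared bound to prove continuity of the phase transition for $d\ge3$. To my knowledge theirs is the only existing proof. It has five main parts:

1. a switching principle for "tangled currents", obtained as a limit of the Griffiths–Simon approximation [18];
2. an analysis of near-critical currents on the complete graph, to show that all tanglings have positive probability;
3. infinite-volume tangled currents, with mixing, insertion tolerance and uniqueness of the infinite cluster;
4. an adaptation of Raoufi's analysis of flows in two-ended clusters;
5. a reduction in the style of Lebowitz, using superstability estimates [15], the Lee–Yang theorem, two FKG inequalities and large deviations.

Panagiotis and Veitch [16] have since given a new and more general proof of the regularity estimates in part 5.

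### What is new

The statement of Theorem 1 is not new. The contribution is a proof that needs none of the five parts above.

- Parts 1 and 2 are replaced by a direct Taylor expansion with positive weights (Lemma 5).
- Part 3 is replaced by a count in finite volume (Lemma 8). We construct no infinite-volume percolation model and use no ergodic theory.
- Part 4 is replaced by one application of Cauchy–Schwarz (Lemma 7). The point is that the truncated two-point function in field $h$ equals $\int R_h^2\,d\pi$ for a positive measure $\pi$ that does not depend on $h$. The term we must control is at most a constant times $\int R_hR_0\,d\pi$.
- Part 5 is replaced by short arguments using only the inequalities of Griffiths and Jensen (Sections 2 and 5).

Several ideas are borrowed. Looking at bridges and trifurcations comes from [2, 17] and from Burton and Keane [7]. Rotating two copies goes back to Ginibre [10]. Expansions with pairings at each site are familiar for $O(n)$ models [4, 8], and the shift of $a$ caused by removing a cluster or a path appears in [1, 6, 12]. Section 2 follows the classical method of weighted moment bounds (compare [3]). Section 5 follows the plan of [14] and uses growing boundary conditions as in [15]. It also uses the fact that the signs of the rotated copies are conditionally independent Ising models, which is the starting point of van Engelenburg, Heeney and Lis [9].

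### Tools and conventions

**Griffiths inequalities** ([10]; [11, §4.1]). Consider finitely many spins with nonnegative pair couplings and nonnegative fields. Suppose the single-site laws are uniform on $\{\pm1\}$, or have densities proportional to $e^{-g\varphi^4-a_x\varphi^2}$. Then for all monomials $P,P'$ in the spins,

$$\langle P\rangle\ge0,\qquad \langle P;P'\rangle:=\langle PP'\rangle-\langle P\rangle\langle P'\rangle\ge0 .$$

By differentiation, $\langle P\rangle$ is nondecreasing in each coupling and each field, and nonincreasing in each $a_x$. In particular $\langle P\rangle_{\Lambda,h}$ is nondecreasing in $\Lambda$ for $h\geq0$.

We also use Jensen's inequality in the form

$$
\langle F\rangle\le\log\langle e^F\rangle\le\frac{\langle Fe^F\rangle}{\langle e^F\rangle}.\tag{1}
$$

From now on $h\in[0,1]$. Constants $c,C>0$ depend only on $G,J,g,a$ and on their subscripts, never on $\Lambda$ or $h$.

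## 2. A priori bounds

Put $\omega(x,y)=(1+\operatorname{dist}(x,y))^{-d-\varepsilon}$, so that $J\le C\omega$. Summing over dyadic shells shows that, for every $z\in V$,

$$
\sum_y\omega(z,y)\eta_y^2<\infty\quad\text{whenever}\quad\sum_{y\in B_k}\eta_y^2=O(k^{d+\varepsilon/2}).\tag{2}
$$

This covers constant configurations, tempered configurations, and the growing configuration

$$\xi_y=(1+\operatorname{dist}(o,y))^{\varepsilon/4}.$$

Moreover $\sum_x\omega(z,x)\omega(x,y)\le C\omega(z,y)$, because one of $\operatorname{dist}(z,x)$ and $\operatorname{dist}(x,y)$ is at least $\frac12\operatorname{dist}(z,y)$.

**Lemma 3.** *For $\eta$ as in (2), finite $\Lambda$ and $z\in V$,*

$$\sum_{x\in\Lambda}\omega(z,x)\langle\varphi_x^2\rangle^\eta_{\Lambda,h}\le C+\sum_{y\notin\Lambda}\omega(z,y)\eta_y^2 .$$

*Proof.* Let $\rho_H$ be the law on $\mathbb R$ with density proportional to $e^{H\varphi-g\varphi^4-a\varphi^2}$. For even $q\ge2$, integration by parts gives

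$$4g\rho_H(\varphi^{3q})=(3q-3)\rho_H(\varphi^{3q-4})-2a\rho_H(\varphi^{3q-2})+H\rho_H(\varphi^{3q-3}).$$

By Young's inequality,

$$\rho_H(\varphi^{3q})\le C_q(1+H^q).\tag{3}$$

In particular $\rho_H(\varphi^2)\le C(1+H^2)^{1/3}\le C_\delta+\delta H^2$ for every $\delta>0$.

Given the other spins, $\varphi_x$ has law $\rho_H$ with $H=h+\sum_yJ_{xy}\varphi_y$, and $H^2\le2+C\sum_y\omega(x,y)\varphi_y^2$. So the numbers $v_y=\langle\varphi_y^2\rangle^\eta_{\Lambda,h}$ satisfy

$$v_x\le C_\delta+C\delta\sum_y\omega(x,y)v_y\qquad(x\in\Lambda).$$

Multiply by $\omega(z,x)$, sum over $x\in\Lambda$, and choose $\delta$ small. This gives $\sum_{x\in\Lambda}\omega(z,x)v_x\le C+\frac12\sum_{y\in V}\omega(z,y)v_y$. Since $v_y=\eta_y^2$ outside $\Lambda$, rearranging proves the lemma. ∎

Let $\mathcal G_2$ be the set of probability measures $\nu$ that satisfy the DLR equations and have $\sup_x\nu(\varphi_x^2)<\infty$.

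**Lemma 4.**

(a) *$\mathcal G\subset\mathcal G_2$.*

(b) *For each $q\geq1$, the moments $\langle|\varphi_x|^q\rangle_{\Lambda,h}$ are bounded uniformly in $x,\Lambda,h$. For $\nu\in\mathcal G_2$, the moments $\nu(|\varphi_x|^q)$ are bounded uniformly in $x$.*

(c) *The limits defining $\mu_h$ and $\mu^\pm$ exist, both weakly and for all moments, and are $\Gamma$-invariant. Also $\mu_0,\mu^\pm\in\mathcal G_\Gamma$.*

(d) *The measures $\langle\cdot\rangle^\xi_{B_n}$ have a subsequential weak limit $\bar\mu\in\mathcal G_2$.*

*Proof.* (a) Let $\nu\in\mathcal G$ and $z\in\Lambda$. By Lemma 3,

$$\nu(\min(\varphi_z^2,M))\le\int\min\Big(C+\sum_{y\notin\Lambda}\omega(z,y)\eta_y^2,\ M\Big)d\nu(\eta).$$

Let $\Lambda\uparrow V$, using (2), and then let $M\to\infty$.

(b) Let $\nu$ be any of the measures in question. Its second moments are bounded, by Lemma 3 or by assumption. By (3), $\sup_x\nu(\varphi_x^{3q})\le C_q(1+\sup_y\nu(\varphi_y^q))$ for even $q$. Iterate from $q=2$.

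(c), (d) For finite $S$, apply (1) to $F=\sum_{x\in S}\varphi_x^2$. Tilting by $e^F$ replaces $a$ by $a-1$ on $S$. So Griffiths, and Lemma 3 with $a-1$ in place of $a$, give

$$\Big\langle\exp\sum_{x\in S}\varphi_x^2\Big\rangle_{\Lambda,h}\le e^{C|S|}.$$

By Griffiths, all moments converge monotonically as $\Lambda\uparrow V$, and then as $h\downarrow0$. The displayed bound turns this into weak convergence. The limits do not depend on the exhaustion, so they are invariant. They inherit the bound, so they are tempered by Markov's inequality and Borel–Cantelli.

By Lemma 3, the measures $\langle\cdot\rangle^\xi_{B_n}$ are tight, and any limit $\bar\mu$ has $\sup_z\bar\mu(\varphi_z^2)\le C$.

It remains to check the DLR equations. Each of $\mu_0,\mu^+,\bar\mu$ is a weak limit of measures $\nu_n=\langle\cdot\rangle^\eta_{\Lambda_n,h_n}$ with $\Lambda_n\uparrow V$, $h_n\to0$ and $\eta\in\{0,\xi\}$. By Lemma 3, $\sum_y\omega(x,y)\nu_n(\varphi_y^2)$ is bounded in $n$ for each $x$. By Cauchy–Schwarz, the tails of the series $\sum_yJ_{xy}\varphi_y$ are therefore small in $L^1(\nu_n)$, uniformly in $n$.

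Hence, for fixed $\Lambda$, the vector of fields $(h_n+\sum_{y\notin\Lambda}J_{xy}\varphi_y)_{x\in\Lambda}$ converges in law to the corresponding vector for the limit measure. For bounded continuous $f$ on $\mathbb R^\Lambda$, the quantity $\langle f\rangle^\varphi_{\Lambda,h_n}$ is a bounded continuous function of this vector. So the identity $\nu_n(f)=\int\langle f\rangle^\varphi_{\Lambda,h_n}d\nu_n(\varphi)$ passes to the limit. ∎

## 3. A positive expansion for two copies

Fix a finite $\Lambda$. Write $\langle\cdot\rangle_h=\langle\cdot\rangle_{\Lambda,h}$, and let $Z_h$ be its normalising constant. For $0\le h'\le h$, let $E_{h,h'}$ denote expectation for independent $\varphi\sim\langle\cdot\rangle_h$ and $\varphi'\sim\langle\cdot\rangle_{h'}$. At each site put

$$s=\frac{\varphi+\varphi'}{\sqrt2},\qquad t=\frac{\varphi-\varphi'}{\sqrt2},\qquad u=\frac{s^2+t^2}2=\frac{\varphi^2+\varphi'^2}2 .$$

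The expansion rests on the identity

$$\varphi^4+\varphi'^4=6u^2-s^4-t^4 .$$

Set $U(u)=6gu^2+2au$, $h_s=(h+h')/\sqrt2$ and $h_t=(h-h')/\sqrt2$. Then the joint density of $(s,t)$ is

$$
\frac1{Z_hZ_{h'}}\exp\Big(\sum_{\{x,y\}}J_{xy}(s_xs_y+t_xt_y)+\sum_xg(s_x^4+t_x^4)+\sum_x(h_ss_x+h_tt_x)\Big)\prod_xe^{-U(u_x)}.\tag{4}
$$

Every coefficient in the first exponential is nonnegative, and the remaining factor is rotation invariant at each site. We expand the first exponential and integrate over the angles. The terms are indexed as follows.

### Diagrams

Let $\mathbf x=(x_1,\dots,x_n)$ be a list of sites of $\Lambda$, possibly empty and possibly with repeats. A *diagram* $D$ with sources $\mathbf x$ has four kinds of *nodes*, each carrying labelled *slots*:

- for each pair $e=\{x,y\}\subset\Lambda$, some number $n_e\geq0$ of *links*, each with one slot at $x$ and one at $y$;
- for each $x\in\Lambda$, some number $k_x\geq0$ of *crosses*, each with four slots at $x$;
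- for each $x\in\Lambda$, some number $m_x\geq0$ of *leaves*, each with one slot at $x$;
- the *sources* $1,\dots,n$, where source $i$ has one slot at $x_i$.

The links on $e$ are numbered $1,\dots,n_e$, and likewise for the crosses and the leaves at each site. In addition, $D$ specifies a perfect matching of the slots at each site $x$. The matched pairs are the *lines at $x$*, and $N_x$ is their number. Put

$$w(D)=\prod_e\frac{J_e^{n_e}}{n_e!}\prod_x\frac{g^{k_x}}{k_x!\,m_x!}.$$

We view $D$ as a finite multigraph whose vertices are the nodes and whose edges are the lines. Links and crosses have even degree. This gives the **parity rule**: in each connected component, the total number of sources and leaves is even.

A *colouring* gives each component the colour $s$ or $t$. Let $L_s$ and $L_t$ be the numbers of leaves of each colour, and let

$$\lambda_N(du)=\frac{u^N}{N!}e^{-U(u)}\,du\qquad(u\ge0).$$

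Define a positive measure $M^{h,h'}_{\mathbf x}$ on triples (diagram, colouring, $u\in[0,\infty)^\Lambda$) by the weights

$$\frac{(2\pi)^{|\Lambda|}}{Z_hZ_{h'}}\;w(D)\,h_s^{L_s}h_t^{L_t}\prod_{x\in\Lambda}\lambda_{N_x}(du_x),\qquad\text{where }0^0=1 .$$

**Lemma 5.** *For colours $c^1,\dots,c^n\in\{s,t\}$ and measurable $F\ge0$ of at most polynomial growth,*

$$E_{h,h'}\big[c^1_{x_1}\cdots c^n_{x_n}F(u)\big]=M^{h,h'}_{\mathbf x}\big[F(u)\,\mathbf 1\{\text{source $i$ has colour $c^i$ for all $i$}\}\big].$$

*Proof.* Expand the first exponential in (4). Its three sums produce links, crosses and leaves, each coloured $s$ or $t$, with coefficient $w(D)h_s^{L_s}h_t^{L_t}$. Give source $i$ the colour $c^i$. Every slot at $x$ then contributes a factor $s_x$ or $t_x$, according to the colour of its node.

Use polar coordinates $(s,t)=\sqrt{2u}\,(\cos\theta,\sin\theta)$, so that $ds\,dt=du\,d\theta$. The average of $s^it^j$ over $\theta$ vanishes unless $i$ and $j$ are both even. In that case it equals

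$$(i-1)!!\,(j-1)!!\,\frac{u^N}{N!},\qquad 2N=i+j .$$

Indeed, it is a multiple of $u^N$, and integrating it against $e^{-u}du$ gives a standard Gaussian moment. The factor $(i-1)!!\,(j-1)!!$ counts the matchings of the slots that pair only equal colours. Choosing such a matching at each site gives exactly a diagram whose colours are constant on components.

For fixed $u$ the series converges uniformly in the angles. After the angular integration all terms are nonnegative, so we may integrate over $u$ term by term. ∎

Our main case is $h'=0$, where $h_s=h_t$. The components are then coloured independently and uniformly. Let $W_{\mathbf x}$ be $M^{h,0}_{\mathbf x}$ with the colours summed out. If $D$ has $L$ leaves and $\operatorname{comp}(D)$ components, its weight is

$$
\frac{(2\pi)^{|\Lambda|}}{Z_hZ_0}\;w(D)\,2^{\operatorname{comp}(D)}\Big(\frac h{\sqrt2}\Big)^{L}\prod_{x\in\Lambda}\lambda_{N_x}(du_x).\tag{5}
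$$

Since $s+t=\sqrt2\varphi$, summing Lemma 5 over the colours gives

$$W_{\mathbf x}[F(u)]=2^{n/2}E_{h,0}[\varphi_{x_1}\cdots\varphi_{x_n}F(u)].\tag{6}$$

In particular $W_\emptyset$ is a probability measure. We write $\mathbb E$ for its expectation. By (5),

$$\mathbb E[L]=h\,\partial_h\log Z_h=h\sum_{x\in\Lambda}\langle\varphi_x\rangle_h\le Ch|\Lambda|.\tag{7}$$

Finally, put $\lambda_{-1}=\delta_0$. The beta integral and the identity $U(u+\ell)=U(u)+U(\ell)+12g\ell u$ give, for all integers $N,N'\ge0$,

$$\int\lambda_{N+N'}(du)=\iint e^{-12g\ell u}\,\lambda_{N-1}(d\ell)\,\lambda_{N'}(du).\tag{8}$$

## 4. Proof of Proposition 2

A *bridge* is a line whose removal disconnects its component. We show that $\langle\varphi_x^2\rangle_h-\langle\varphi_x^2\rangle_0$ measures the density of bridges, and then bound the second moment of this density. Cutting two bridges produces one of the following events for diagrams with four sources:

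- $\mathcal T$: at least three components contain both a source and a leaf;
- $\mathcal K_{ij}$: sources $i$ and $j$ lie in the same component, which contains no other source and no leaf.

The event $\mathcal T$ is rare when $h$ is small, because there are few leaves. The events $\mathcal K_{ij}$ are controlled by the truncated two-point function.

### Bridges

Let $b_x$ be the number of bridges at $x$, and put

$$X_x=\frac{2u_xb_x}{N_x+1}.$$

Since $X_x\le2u_x$, (6) and Lemma 4(b) give $\mathbb E[X_x^2]\le C$.

**Lemma 6.** *We have $\mathbb E[X_x]=\langle\varphi_x^2\rangle_h-\langle\varphi_x^2\rangle_0$. For $x\ne y$,*

$$4\,\mathbb E[X_xX_y]\le W_{xxyy}(\mathcal T)+\sum_{i\in\{1,2\},\,j\in\{3,4\}}W_{xxyy}(\mathcal K_{ij}).$$

*Proof.* To *cut* a bridge at $x$, delete it and match its two slots to two new sources at $x$. There are two ways to do this. Cutting leaves $w(D)$ unchanged and raises both $N_x$ and $\operatorname{comp}(D)$ by one. So it multiplies the weight (5) by $2u_x/(N_x+1)$. The sum of this factor over the $2b_x$ possible cuts is $2X_x$.

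Each diagram with sources $(x,x)$ in different components arises from exactly one cut of a sourceless diagram. These diagrams therefore have total weight $2\mathbb E[X_x]$. Only in these diagrams can the sources have the colours $(s,t)$, and there this happens with probability $1/4$. By Lemma 5,

$$\langle\varphi_x^2\rangle_h-\langle\varphi_x^2\rangle_0=2E_{h,0}[s_xt_x]=\mathbb E[X_x].$$

Similarly, $4\mathbb E[X_xX_y]$ is the $W_{xxyy}$-weight of the diagrams obtained by cutting one bridge at $x$ and one at $y$. By the parity rule, a component with exactly one source contains a leaf.

If the two bridges were in different components, the cuts produce four components with one source each, so $\mathcal T$ holds. Otherwise they produce two such components, and a middle component containing one source at $x$ and one at $y$. If the middle component contains a leaf, then $\mathcal T$ holds. If it does not, one of the events $\mathcal K_{ij}$ holds. ∎

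### A component without leaves

**Lemma 7.** *For $x\ne y$, $i\in\{1,2\}$ and $j\in\{3,4\}$,*

$$W_{xxyy}(\mathcal K_{ij})\le C\,\langle\varphi_x;\varphi_y\rangle_h^{1/2}.$$

*Proof.* For $\ell\in[0,\infty)^\Lambda$, define

$$\pi(d\ell)=\sum_Kw(K)\prod_{z\in\Lambda}\lambda_{N_z(K)-1}(d\ell_z),\qquad R_h(\ell)=\Big\langle e^{-6g\sum_z\ell_z\varphi_z^2}\Big\rangle_h ,$$

where $K$ runs over the connected diagrams with sources $(x,y)$ and no leaves. The measure $\pi$ does not depend on the fields.

Consider diagrams with sources $(x,y,\mathbf z)$ in which the component of the first source is such a $K$, with a prescribed colour. The rest is an arbitrary coloured diagram $D'$ with sources $\mathbf z$. Summing $w$ over the ways to interleave the numberings of $K$ and $D'$ gives $w(K)w(D')$. Applying (8) at each site, the $M^{h,h'}_{x,y,\mathbf z}$-weight of these diagrams is

$$\int M^{h,h'}_{\mathbf z}\big[e^{-12g\,\ell\cdot u}\big]\,\pi(d\ell).\tag{9}$$

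Note that $e^{-12g\,\ell\cdot u}=e^{-6g\sum_z\ell_z\varphi_z^2}\,e^{-6g\sum_z\ell_z\varphi_z'^2}$ factorises over the two copies.

First take $h'=h$ and $\mathbf z=\emptyset$. Then $h_t=0$, so components of colour $t$ have no leaves. If both sources have colour $t$, the parity rule puts them in the same component. Hence Lemma 5 and (9) give

$$\langle\varphi_x;\varphi_y\rangle_h=E_{h,h}[t_xt_y]=\int R_h^2\,d\pi .\tag{10}$$

This holds for $h=0$ as well.

Next take $h'=0$ and $\mathbf z=(x,y)$, and allow both colours for $K$. By (9) and (6),

$$W_{xxyy}(\mathcal K_{ij})=4\int\Big\langle\varphi_x\varphi_y\,e^{-6g\sum_z\ell_z\varphi_z^2}\Big\rangle_hR_0(\ell)\,\pi(d\ell)\le4\langle\varphi_x\varphi_y\rangle_h\int R_hR_0\,d\pi .$$

The inequality holds because, by Griffiths, replacing $a$ by $a+6g\ell_z$ at each site $z$ cannot increase $\langle\varphi_x\varphi_y\rangle_h$. By Cauchy–Schwarz and (10),

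$$\int R_hR_0\,d\pi\le\langle\varphi_x;\varphi_y\rangle_h^{1/2}\,\langle\varphi_x\varphi_y\rangle_0^{1/2}.$$

The untruncated correlations are bounded by Lemma 4(b). ∎

### Three components with leaves

**Lemma 8.**

(a) *$\sum_{x\in\Lambda}W_{xxxx}(\mathcal T)\le Ch|\Lambda|$.*

(b) *If $x$ and $y$ are joined by a $J$-path $p$ of length $r$ inside $\Lambda$, then $W_{xxyy}(\mathcal T)\le C_p\,W_{xxxx}(\mathcal T)^{1/4^r}$.*

*Proof.* (a) Call a cross a *trifurcation* if deleting it splits its component into pieces of which at least three contain leaves. A sourceless diagram has at most $L$ trifurcations. To see this, take in each component a minimal tree containing all its leaves. The endpoints of this tree are leaves of the diagram, and every trifurcation has degree at least three in the tree. A tree has no more vertices of degree at least three than endpoints.

Now take a diagram in $\mathcal T$ with four sources at $x$, and merge the sources into a new cross. This cross is a trifurcation. There are $k_x+1$ ways to insert it into the numbering, and each multiplies $w$ by $g/(k_x+1)$. No $N_z$ changes, and the number of components drops by at most three. The original diagram can be recovered from the new one together with the marked cross. Therefore

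$$\frac g8\,W_{xxxx}(\mathcal T)\le\mathbb E[\text{number of trifurcations at }x].$$

Sum over $x$ and use (7).

(b) Let $\mathbf x$ be a list of four sites. Obtain $\mathbf x'$ by changing one entry from $z$ to $z'$, where $e=\{z,z'\}$ has $J_e>0$.

Given a diagram with sources $\mathbf x$, add a link on $e$. Let its slot at $z$ take the place of the slot of the source being moved, and match its slot at $z'$ to that source, which is now at $z'$. This only subdivides a line, so it preserves $\operatorname{comp}(D)$, $L$ and the event $\mathcal T$. It is injective and raises $N_{z'}$ by one. The $n_e+1$ ways to number the new link together multiply $w$ by $J_e$. By (8) with $N=1$,

$$W_{\mathbf x'}(\mathcal T)\ge J_e\,W_{\mathbf x}[\mathbf 1_{\mathcal T}\,\kappa(u_{z'})],\qquad\text{where }\ \kappa(u)=\int_0^\infty e^{-U(\ell)-12g\ell u}\,d\ell .$$

Restricting the integral to $\ell\le1/(1+u)$ shows that $\kappa(u)\ge c/(1+u)$. So $W_{\mathbf x}[1/\kappa(u_{z'})]\le C$ by (6) and Lemma 4(b). By Cauchy–Schwarz,

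$$W_{\mathbf x}(\mathcal T)^2\le W_{\mathbf x}[\mathbf 1_{\mathcal T}\,\kappa(u_{z'})]\;W_{\mathbf x}[1/\kappa(u_{z'})]\le CJ_e^{-1}\,W_{\mathbf x'}(\mathcal T).$$

Apply this $2r$ times to move the two sources at $y$ along $p$ to $x$. ∎

### Conclusion of the proof

Fix $R\ge1$ and $h\in(0,1]$. For $n\ge R$, apply Lemma 8(a) in $\Lambda=B_{2n}$. Since $|B_{2n}|\le C|B_n|$, averaging over $v\in B_n$ gives a site $v$ with

$$\sum_{x\in B_R(v)}W_{xxxx}(\mathcal T)\le C|B_R|h .$$

Move $v$ to $o$ by an element of $\Gamma$. We obtain a finite set $\Lambda_n\supset B_n$ in which $W_{xxxx}(\mathcal T)\le C|B_R|h$ for every $x\in B_R$.

Fix a $J$-path between each pair of sites of $B_R$. For large $n$ these paths lie in $\Lambda_n$. Lemma 8(b) then gives $W_{xxyy}(\mathcal T)\le C_Rh^{c_R}$ for all $x,y\in B_R$.

Work in $\Lambda_n$, and let $\bar X=|B_R|^{-1}\sum_{x\in B_R}X_x$. By Lemmas 6 and 7 and concavity of the square root,

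$$(\mathbb E\bar X)^2\le\mathbb E[\bar X^2]\le\frac C{|B_R|}+C_Rh^{c_R}+C\Big(\frac1{|B_R|^2}\sum_{x,y\in B_R}\langle\varphi_x;\varphi_y\rangle_{\Lambda_n,h}\Big)^{1/2}.$$

Let $n\to\infty$ and then $h\downarrow0$. By the formula for $\mathbb E[X_x]$ in Lemma 6,

$$\big(\mu^+(\varphi_o^2)-\mu_0(\varphi_o^2)\big)^2\le\frac C{|B_R|}+CA_R^{1/2},\qquad\text{where }\ A_R=\frac1{|B_R|^2}\sum_{x,y\in B_R}\mu^+(\varphi_x;\varphi_y).$$

It remains to show that $A_R\to0$. We have $\partial_h\langle\varphi_o\rangle_{\Lambda,h}=\sum_y\langle\varphi_o;\varphi_y\rangle_{\Lambda,h}$, and all terms are nonnegative. By Fatou's lemma, $\chi(h)=\sum_y\mu_h(\varphi_o;\varphi_y)$ satisfies $\int_0^1\chi(h)\,dh\le C$. So $\chi(h)$ is finite for arbitrarily small $h>0$.

By Griffiths, $\mu^+(\varphi_x\varphi_y)\le\mu_h(\varphi_x\varphi_y)$. Hence

$$A_R\le\frac{\chi(h)}{|B_R|}+\mu_h(\varphi_o)^2-\mu^+(\varphi_o)^2 .$$

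Let $R\to\infty$, and then let $h\downarrow0$ along values with $\chi(h)<\infty$. This proves Proposition 2. ∎

## 5. Proof of Theorem 1

Let $\bar\mu$ be the measure from Lemma 4(d). We first show that it dominates every measure in $\mathcal G_2$, and identify the cases of equality.

**Lemma 9.** *Let $\nu\in\mathcal G_2$.*

(a) *For all $x$, $|\nu(\varphi_x)|\le\bar\mu(\varphi_x)$ and $\nu(\varphi_x^2)\le\bar\mu(\varphi_x^2)$.*

(b) *If $\nu(\varphi_o)=\bar\mu(\varphi_o)$, then $\nu=\bar\mu$.*

(c) *If $\nu(\varphi_o^2)=\bar\mu(\varphi_o^2)$, then $\nu$ is a convex combination of $\bar\mu$ and its image under $\varphi\mapsto-\varphi$.*

*Proof.* Let $E$ denote expectation for $(\varphi,\varphi')\sim\bar\mu\otimes\nu$, and define $s,t$ as in Section 3. Almost surely no $s_x$ or $t_x$ vanishes. Let $\sigma_x$ and $\tau_x$ be their signs, and let $\mathcal F$ be the $\sigma$-algebra generated by all the $|s_x|$ and $|t_x|$. For finite $A,B\subset V$, write $\sigma_A=\prod_{x\in A}\sigma_x$, define $\tau_B$ likewise, and put

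$$Q(A,B)=E[\sigma_A\tau_B\mid\mathcal F].$$

We claim that almost surely, for $x\neq y$,

$$
\begin{gathered}
0\le Q(A,B)\le Q(\emptyset,B),\\
Q(A\triangle\{x,y\},B)\ge\tanh(J_{xy}|s_xs_y|)\,Q(A,B),\\
Q(A,B\triangle\{x,y\})\ge\tanh(J_{xy}|t_xt_y|)\,Q(A,B).
\end{gathered}\tag{11}
$$

First consider $\langle\cdot\rangle^\xi_{B_n}\otimes\langle\cdot\rangle^\eta_{B_n}$, where $n$ is large and $|\eta|\le\xi$ outside $B_n$. Its density has the form (4), with the site-dependent fields $\sum_{y\notin B_n}J_{xy}(\xi_y\pm\eta_y)/\sqrt2\geq0$. Given the absolute values, $\sigma$ and $\tau$ are therefore independent Ising models with nonnegative fields, and with couplings $J_{xy}|s_xs_y|$ and $J_{xy}|t_xt_y|$. For this measure (11) follows from Griffiths. For example,

$$\langle\sigma_A\sigma_x\sigma_y\rangle\ge\langle\sigma_A\rangle\langle\sigma_x\sigma_y\rangle\ge\langle\sigma_A\rangle\tanh(J_{xy}|s_xs_y|).$$

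Each inequality in (11) has the form $E[Y\mid\mathcal F]\ge0$, where $Y$ is bounded, local and almost everywhere continuous. Equivalently, $E[YF]\ge0$ for every bounded continuous local function $F\ge0$ of $(|s|,|t|)$. Integrate the finite-volume version of this inequality over $\eta\sim\nu$, using the DLR equations. By Lemma 4(b), with $q$ large, the excluded boundary conditions have probability at most

$$\sum_{y\notin B_n}\nu(|\varphi_y|>\xi_y)\le C_{\nu,q}\sum_{y\notin B_n}\xi_y^{-q}\longrightarrow0 .$$

Letting $n\to\infty$ along the subsequence that defines $\bar\mu$ proves (11).

We record two facts.

- By (11) and the existence of $J$-paths, whether $Q(A,B)$ vanishes almost surely depends only on the parities of $|A|$ and $|B|$.
- Every local function of at most polynomial growth is a finite sum of terms $\sigma_A\tau_BF_{A,B}$, with $F_{A,B}$ integrable and $\mathcal F$-measurable. If the function is odd under $s\mapsto-s$, only odd $|A|$ occur. If it is odd under $t\mapsto-t$, only odd $|B|$ occur.

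The map $t\mapsto-t$ sends $(\varphi,\varphi')$ to $(\varphi',\varphi)$, and the map $s\mapsto-s$ sends it to $(-\varphi',-\varphi)$. Below, $f$ denotes a bounded local function.

(a) By (11), $E[s_x]$, $E[t_x]$ and $E[s_xt_x]$ are nonnegative. This is the assertion.

(b) Here $E[t_o]=0$, so $Q(\emptyset,\{o\})=0$. By the first fact and the first line of (11), $Q(A,B)=0$ whenever $|B|$ is odd. Thus $f(\varphi)-f(\varphi')$, which is odd in $t$, has mean zero.

(c) Here $E[s_ot_o]=0$, so $Q(\{o\},\{o\})=0$. Hence $Q(A,B)=0$ whenever $|A|$ and $|B|$ are both odd. The following functions are odd in both $s$ and $t$, and so have mean zero:

$$f(\varphi)-f(\varphi')\quad\text{for even }f,\qquad\qquad f(\varphi)\varphi'_o-f(\varphi')\varphi_o\quad\text{for odd }f .$$

That is, $\nu(f)=\bar\mu(f)$ for even $f$, and $\bar\mu(\varphi_o)\nu(f)=\nu(\varphi_o)\bar\mu(f)$ for odd $f$.

If $\bar\mu(\varphi_o)>0$, this is the assertion, with weight $\frac12\big(1+\nu(\varphi_o)/\bar\mu(\varphi_o)\big)$ on $\bar\mu$. This weight lies in $[0,1]$ by (a). If $\bar\mu(\varphi_o)=0$, then $\nu=\bar\mu$ by (a) and (b). ∎

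We also need to know that boundary conditions are negligible on average. Since $G$ does not grow exponentially, for each $k\geq1$ there is an $n$ with $|B_{n+k}|\le(1+1/k)|B_n|$. Put $S_k=B_{n+k}$. All but a fraction $1/k$ of the sites $x\in S_k$ satisfy $B_k(x)\subset S_k$. As $J$ is summable,

$$\sum_{x\in S_k,\,y\notin S_k}J_{xy}=o(|S_k|).\tag{12}$$

**Lemma 10.** *Let $\nu\in\mathcal G_2$, and let $F_k$ be a polynomial of degree at most two in the spins of $S_k$. Then*

$$\nu(F_k)\le\frac{\langle F_ke^{F_k}\rangle_{S_k}}{\langle e^{F_k}\rangle_{S_k}}+o(|S_k|).$$

*Proof.* Drop the index $k$, and let $I=\sum_{x\in S,\,y\notin S}J_{xy}\varphi_x\eta_y$. By symmetry $\langle I\rangle_S=0$. Using (1) three times,

$$\langle F-I\rangle^\eta_S\le\log\langle e^{F-I}\rangle^\eta_S=\log\langle e^F\rangle_S-\log\langle e^I\rangle_S\le\frac{\langle Fe^F\rangle_S}{\langle e^F\rangle_S}.$$

Integrate over $\eta\sim\nu$. Since $2\varphi_x\eta_y\le\varphi_x^2+\eta_y^2$, the integral of $\langle I\rangle^\eta_S$ is at most $\sup_x\nu(\varphi_x^2)$ times the sum in (12). ∎

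*Proof of Theorem 1.*

**Step 1: $\bar\mu=\mu^+$.** The $\Gamma$-translates of $\bar\mu$ lie in $\mathcal G_2$, so Lemma 9(a) shows that $\bar\mu(\varphi_x)$ does not depend on $x$. Apply Lemma 10 to $\bar\mu$ with $F_k=h\sum_{x\in S_k}\varphi_x$, where $h>0$. The tilted measure is $\langle\cdot\rangle_{S_k,h}$, and $\langle\varphi_x\rangle_{S_k,h}\le\mu_h(\varphi_o)$ by Griffiths. Dividing by $h|S_k|$ and letting $k\to\infty$ gives $\bar\mu(\varphi_o)\le\mu_h(\varphi_o)$.

Hence $\bar\mu(\varphi_o)\le\mu^+(\varphi_o)$. Lemma 9(a) and (b), applied to $\nu=\mu^+$, give $\mu^+=\bar\mu$.

**Step 2: invariant measures.** Let $\nu\in\mathcal G_\Gamma$, so that $\nu\in\mathcal G_2$. Apply Lemma 10 with $F_k=-\delta\sum_{x\in S_k}\varphi_x^2$, where $\delta>0$. The tilted measure is the free measure with $a+\delta$ in place of $a$, which we denote by $\langle\cdot\rangle_{S_k;\,a+\delta}$. By Griffiths and the choice of $S_k$, for every $R$,

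$$\nu(\varphi_o^2)\ge\liminf_{k\to\infty}\frac1{|S_k|}\sum_{x\in S_k}\langle\varphi_x^2\rangle_{S_k;\,a+\delta}\ge\langle\varphi_o^2\rangle_{B_R;\,a+\delta}.$$

Let $\delta\downarrow0$ and then $R\to\infty$. Together with Lemma 9(a) and Step 1, this gives

$$\mu_0(\varphi_o^2)\le\nu(\varphi_o^2)\le\mu^+(\varphi_o^2).$$

By Proposition 2, equality holds throughout. By Lemma 9(c), $\nu$ is a convex combination of $\mu^+$ and $\mu^-$. Conversely, every such combination lies in $\mathcal G_\Gamma$ by Lemma 4(c).

**Step 3: uniqueness.** Step 2 applies to $\mu_0$. With Griffiths, it gives

$$\mu_0(\varphi_o\varphi_x)=\mu^+(\varphi_o\varphi_x)\ge\mu^+(\varphi_o)^2 .$$

If the left side has lower limit zero, then $\mu^+(\varphi_o)=0$. Every $\nu\in\mathcal G$ lies in $\mathcal G_2$, so Lemma 9(a) gives $\nu(\varphi_o)=0$, and Lemma 9(b) gives $\nu=\mu^+$. ∎
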